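# Hilbert C\*-systems with prescribed relative commutant, and the realization of arbitrary C\*-tensor categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lledó and Vasselli constructed compact group actions whose fixed-point algebra has relative commutant equal to a prescribed centre. We determine exactly which G-C\*-algebras are relative commutants of Hilbert C\*-systems, for every compact quantum group G. The same construction realizes every small C\*-tensor category as a full category of endomorphisms, with no assumption of rigidity or of a simple unit. A separable rigid category with End(1) = Z is realized on Z ⊗ O₂. We also realize every rigid W\*-bicategory by bimodules over von Neumann algebras, answering a question of Giorgetti and Yuan.

## 1. Introduction

### Previous results

Let a compact group G act on a unital C\*-algebra F, with fixed-point algebra A. This is a *Hilbert C\*-system* if every irreducible representation is carried by a Hilbert space of isometries in F with support 1. It is *minimal* if A′ ∩ F equals the centre Z of A. Doplicher and Roberts [DR] built models with Z = ℂ. For general Z, a minimal system determines an action α of the chain group of G on Z [BL].

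Lledó and Vasselli [LV] start from (G, Z, α). They consider the finite-dimensional representations V such that

1. V has an irreducible constituent of dimension or multiplicity at least 2;
2. some tensor power of V contains the trivial representation.

Their Main Theorem 1 says that the associated Cuntz–Pimsner algebra is a minimal system. Their Main Theorem 3 assembles these algebras into one minimal system in which every such V has support 1. This gives concrete tensor categories of endomorphisms with non-simple unit. They are twists of representation categories by automorphisms of Z.

The strongest later realization results that I know of are the following.

- Compact quantum groups act on factors with trivial relative commutant (Ueda [U1] for SU_q(n), Vaes [Va]). For recent results on injective factors see [K2].
- Rigid C\*-tensor categories with **simple unit** can be realized on factors (see [GY1] and its references) and on C\*-algebras [HH]. Kitamura [K1] realized every countable one on O₂.
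- Giorgetti and Yuan [GY2, Theorem 1.1] realized rigid C\*-bicategories with **finite-dimensional centres** by finite bimodules over von Neumann algebras. Directly after that theorem they ask whether finite-dimensionality can be dropped.

### Definitions

A compact quantum group G is taken in reduced form, with Haar state h. A *G-C\*-algebra* is a unital C\*-algebra F with an injective unital coaction δ: F → F ⊗ C(G) satisfying the usual density condition. Representations U = (u_{kl}) ∈ B(H_U) ⊗ C(G) are unitary, nonzero and finite-dimensional.

A *U-multiplet* is a row ψ = (ψ_k) in F with
$$\psi_k^*\psi_l=\delta_{kl}1,\qquad \delta(\psi_l)=\sum_k\psi_k\otimes u_{kl}.$$
Its *support* is Σψ_kψ_k\*. We call F a *Hilbert C\*-system* if every irreducible U has a multiplet of support 1.

Let F be such a system and put B = (F^G)′ ∩ F. Tensoring F with O₂, carrying the trivial action, does not change B (Lemma 1 below). After doing so, every U has a multiplet ψ of support 1, obtained by adding irreducible multiplets with isometries from O₂. Put
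$$\pi_U(b)=(\psi_k^*\,b\,\psi_l)_{k,l}\qquad(b\in B).\tag{1}$$
The entries lie in B, because Σψ_k aψ_k\* is invariant for every invariant a. Two choices of ψ differ by an invariant unitary. So π_U: B → B(H_U) ⊗ B is a canonical unital \*-homomorphism.

For any G-C\*-algebra B, call X ∈ B(H_U, H_V) ⊗ B *invariant* if V₁₃(id ⊗ δ)(X)U₁₃\* = X ⊗ 1. Consider these conditions on a family of unital \*-homomorphisms π_U: B → B(H_U) ⊗ B.

- **(Y1)** π_triv = id and π_{U⊗V} = (id ⊗ π_V)π_U.
- **(Y2)** (id ⊗ δ)π_U(b) = U₁₃\* (π_U ⊗ id)(δ(b)) U₁₃.
- **(Y3)** Xπ_U(b) = π_V(b)X for every invariant X ∈ B(H_U, H_V) ⊗ B.

This is the matrix form of a braided-commutative Yetter–Drinfeld structure [NY]. We use only (Y1)–(Y3).

All categories are small. A C\*-tensor category is not assumed to have duals, direct sums, subobjects or a simple unit. It is *rigid* if every object has a conjugate. It is *separable* if it has countably many isomorphism classes and separable morphism spaces. In a W\*-tensor category, tensoring is separately normal.

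For unital A, the objects of End(A) are the \*-endomorphisms of A, not necessarily unital. The morphisms are
$$(\rho,\sigma)=\{t\in\sigma(1)A\rho(1): t\rho(a)=\sigma(a)t\ \text{ for all }a\in A\}.$$
The tensor product is ρ ⊗ σ = ρσ on objects, and t ⊗ t′ = tρ(t′) for t ∈ (ρ, σ). A *realization* of 𝒞 on A is a fully faithful unitary tensor functor 𝒞 → End(A). It identifies 𝒞(1,1) with the centre of A.

### New results

**Theorem A.** *Let G be a compact quantum group, B a G-C\*-algebra, and π_U: B → B(H_U) ⊗ B a family of unital \*-homomorphisms. The following are equivalent.*

1. *There are a Hilbert C\*-system F and an equivariant isomorphism B ≅ (F^G)′ ∩ F under which π is the family (1).*
2. *Conditions (Y1)–(Y3) hold.*

*In that case F can be chosen as F₀ ⊗ O₂, where F₀ is a single Toeplitz–Pimsner algebra over B, with these properties:*

- *(a) F is nuclear if B is nuclear.*
- *(b) The map J ↦ J ∩ B is a bijection from the closed ideals of F onto the closed ideals N of B such that π_U(N) ⊂ B(H_U) ⊗ N for all U.*
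- *(c) If B and C(G) are separable, then F is separable and F^G ≅ B^G ⊗ O₂.*

The setting of [LV] is the case where G is a group acting trivially on B. For any G, define a *chain action* on a commutative algebra Z to be a family of automorphisms α_ξ, indexed by the irreducible classes, with α_ζ = α_ξα_η whenever ζ ⊂ ξ ⊗ η. For a compact group this is an action of the chain group.

**Corollary.** *Every chain action α of a compact quantum group G on a unital commutative C\*-algebra Z comes from a nuclear minimal Hilbert C\*-system F. If Z and C(G) are separable, one can take F^G ≅ Z ⊗ O₂. If moreover Z has no nontrivial α-invariant closed ideal, one can also take F ≅ O₂.*

Theorem A gives non-minimal examples as well. Let G be a compact metrizable group and Y any compact metrizable G-space. Taking B = C(Y) and π_U(b) = 1 ⊗ b gives a Hilbert system with fixed-point algebra C(Y/G) ⊗ O₂ and relative commutant C(Y).

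**Theorem B.** *Let 𝒞 be any C\*-tensor category, and put Z = 𝒞(1,1).*

- *(a) 𝒞 has a realization on a unital C\*-algebra. This algebra can be chosen separable if 𝒞 is separable, and nuclear if every 𝒞(a,a) is nuclear.*
- *(b) If 𝒞 is separable and rigid, it has a realization on Z ⊗ O₂. Every object a for which z ↦ z ⊗ 1_a is injective on Z can be sent to a unital endomorphism.*

The injectivity condition is necessary for unitality. The case Z = ℂ of (b) is Kitamura's theorem.

**Theorem C.** *Every rigid W\*-tensor category has a realization by normal endomorphisms of a von Neumann algebra. Every rigid W\*-bicategory, with arbitrary centres, is realized by dualizable bimodules over von Neumann algebras, fully faithfully on 2-morphisms. Every C\*-bicategory is realized in the same sense by correspondences over unital C\*-algebras.*

This answers the question in [GY2]. A full realization over von Neumann algebras forces the morphism categories to be W\*-categories, so that hypothesis cannot be omitted.

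Finally, we give the sharp form of Main Theorem 1 of [LV]. Let G be a compact group with chain group Γ. Let α be an action of Γ on a unital C\*-algebra ℜ, and let V be a representation of dimension d. Choose an orthonormal basis ψ₁, …, ψ_d adapted to an irreducible decomposition of V. Let γ_k ∈ Γ be the class of the summand containing ψ_k.

The algebra 𝒪 of [LV] is the Cuntz–Pimsner algebra generated by ℜ and the ψ_k, subject to the Cuntz relations and ψ_k b = α_{γ_k}(b)ψ_k. The group acts by V on the ψ_k and trivially on ℜ.

**Theorem D.** *If d ≥ 2, then (𝒪^G)′ ∩ 𝒪 is the centre of ℜ. If d = 1 and ℜ = C(Ω), then (𝒪^G)′ ∩ 𝒪 = ℜ if and only if α_{γ₁} generates a topologically free action of ℤ on Ω.*

Thus conditions 1 and 2 of [LV] can be replaced by d ≥ 2, and the coefficients need not commute.

These are existence results. I do not address uniqueness, the regularity property discussed in [LV], or the type of the von Neumann algebras in Theorem C.

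### Sources of ideas and quoted results

The algebra in Section 2 is the Toeplitz algebra of a right tensor category over a free monoid, as in [Pi, DPZ, KL]. Generators of infinite multiplicity are used in [Ku]. Equivariant Pimsner constructions for tensor categories are used in [K1]. Computing commutants by compressing with isometries goes back to [DR, DPZ].

Formula (1) is the Miyashita–Ulbrich action of Hopf–Galois theory. The tensor category attached to (B, π) comes from [NY]. The use of amalgamated free products follows Popa [Po]. The main observation here is Lemma 2: if the unit object is repeated infinitely often among the generators, compression recovers every matrix entry, without duals or semisimplicity.

Besides standard C\*-algebra theory, we use the following facts.

- **(F1)** If the fixed-point algebra of a circle action is nuclear, so is the whole algebra [BO, Theorem 4.5.2].
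- **(F2)** (Kirchberg; see [Ga].) Separable, nuclear, unital, O₂-stable C\*-algebras with order-isomorphic ideal lattices are isomorphic.
- **(F3)** (Cuntz; see [Rø, Proposition 4.1.4].) Full, properly infinite projections with the same K₀-class are Murray–von Neumann equivalent.
- **(F4)** Let 𝒩_j ⊃ 𝒟 be von Neumann algebras with faithful normal conditional expectations Φ_j onto 𝒟. Their amalgamated free product 𝒩 is generated by the 𝒩_j and has a faithful normal expectation Φ onto 𝒟 extending every Φ_j. It vanishes on *reduced words*, meaning products m₁⋯m_l with l ≥ 1, m_k ∈ ker Φ_{j_k} and j_k ≠ j_{k+1}. See [U2]. When 𝒟 is not σ-finite, the Fock space construction is made with a weight in place of a state.

**Lemma 1.** *Let A be a unital C\*-algebra.*

1. *The commutant of 1 ⊗ O₂ in A ⊗ O₂ is A ⊗ 1.*
2. *If a projection q ∈ A dominates the range of an isometry of A, then q ⊗ 1 is the range of an isometry of A ⊗ O₂.*

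*Proof.* If t commutes with 1 ⊗ O₂, every slice (ω ⊗ id)(t) is central in O₂, hence scalar. So t = (id ⊗ τ)(t) ⊗ 1 for any state τ. In part 2, both q ⊗ 1 and 1 are full and properly infinite, and K₀(A ⊗ O₂) = 0. Apply (F3). ∎

## 2. The Toeplitz algebra of a word system

Let W be the free monoid on an alphabet I, with empty word ∅. A *word system* is a C\*-category 𝒦 with object set W, together with the following data.

- Unital \*-functors R_w: 𝒦(x,y) → 𝒦(xw,yw), with R_∅ = id and R_vR_w = R_{wv}.
- Distinct letters e₁, e₂, … and unitaries u_n^x ∈ 𝒦(x, xe_n) such that
$$R_{e_n}(f)\,u_n^x=u_n^y\,f\qquad(f\in\mathcal K(x,y)).\tag{2}$$

Let D be the linking algebra of 𝒦. It is the C\*-completion of the finitely supported W × W matrices whose (y,x) entry lies in 𝒦(x,y). Write p_x ∈ D for the identity of x. A multiplier t of D is determined by its entries t_{y,x} = p_y t p_x.

For f ∈ 𝒦(x,y), put
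$$T(f)=\sum_{w\in W}R_w(f)\in M(D).$$
The terms lie in distinct rows and distinct columns. So the sum converges strictly, and ‖T(f)‖ = ‖f‖. We have T(f)\* = T(f\*). For g ∈ 𝒦(y′,z), matrix multiplication gives
$$T(g)T(f)=\begin{cases}T(g\,R_v(f))&\text{if }y'=yv,\\ T(R_v(g)\,f)&\text{if }y=y'v,\\ 0&\text{otherwise.}\end{cases}\tag{3}$$
Hence the closed span 𝒯 = 𝒯(𝒦) of the T(f) is a C\*-algebra with unit T(1_∅). Put q_x = T(1_x) and S_n^x = T(u_n^x).

**Lemma 2.** *For all t ∈ 𝒯 and x, y ∈ W,*
$$\lim_{n\to\infty}(S_n^y)^*\,t\,S_n^x=T(t_{y,x})\quad\text{in norm.}$$

*Proof.* All the maps involved are linear contractions of t. So we may assume t = T(f) with f ∈ 𝒦(x′,y′). Take n so large that e_n occurs in none of x, y, x′, y′.

The only possibly nonzero entries of (S_n^y)\* t S_n^x are in positions (yw′, xw). They equal
$$R_{w'}(u_n^y)^*\;t_{ye_nw',\,xe_nw}\;R_w(u_n^x).$$
The middle factor vanishes unless xe_nw = x′s and ye_nw′ = y′s for some word s. Comparing the first occurrences of e_n, this happens exactly when w = w′ and there is a word v with x = x′v and y = y′v. In that case s = ve_nw, and by (2) the entry is R_wR_v(f).

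So the compression is T(R_vf) if such a v exists, and 0 otherwise. In both cases it equals T(t_{y,x}). ∎

**Proposition 3.**

1. *If every 𝒦(x,x) is nuclear, then 𝒯 is nuclear.*
2. *Every closed ideal of 𝒯 is generated by the elements T(f) that it contains.*

*Proof.* Conjugation by Σ_w z^{|w|}p_w defines a circle action on 𝒯, the gauge action. It multiplies T(f) by z^{|y|−|x|} for f ∈ 𝒦(x,y).

For finite Λ ⊂ I and n ≥ 0, let 𝒯_{Λ,n} consist of the sums
$$t=\sum_{k\le n}\ \sum_{x,y\in\Lambda^k}T(f_{y,x}),\qquad f_{y,x}\in\mathcal K(x,y).$$
By (3) these sets are \*-subalgebras. Their directed union is dense in the gauge-fixed algebra.

Each such t commutes with P_k = Σ_{x∈Λ^k} p_x. For x, y ∈ Λ^k with k ≤ n,
$$t_{y,x}=f_{y,x}+\sum_{\substack{x=x'v,\ y=y'v\\ v\ne\emptyset}}R_v(f_{y',x'}).\tag{4}$$
This system is triangular with respect to word length. Therefore t ↦ (P_k t P_k)_{k≤n} is a \*-isomorphism of 𝒯_{Λ,n} onto ⊕_{k≤n} P_kDP_k. In particular 𝒯_{Λ,n} is a C\*-algebra.

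(1) The algebra P_kDP_k is the sum of the finitely many ideals generated by the p_x. Each of them is Morita equivalent to 𝒦(x,x), hence nuclear. So every 𝒯_{Λ,n} is nuclear, and so is the gauge-fixed algebra. Apply (F1).

(2) Let J be a closed ideal and put J₀ = {f : T(f) ∈ J}. This class is closed under composition with arbitrary morphisms. It is also closed under R_v, because T(R_vf) = T(f)q_{xv}.

Let J′ be the set of t ∈ 𝒯 all of whose entries lie in J₀. Each row and each column of any T(g) has at most one nonzero entry, so J′ is a closed ideal. It is gauge-invariant, and J ⊂ J′ by Lemma 2.

Averaging an approximate unit shows that J′ is generated by its gauge-fixed part. That part is the closure of the union of the J′ ∩ 𝒯_{Λ,n}. For t in such an intersection, (4) and induction on length give f_{y,x} ∈ J₀ for all x, y. So J′ lies in the ideal generated by T(J₀), which lies in J. ∎

## 3. Proof of Theorem B

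A *tensor word system* is a strict C\*-tensor category 𝒦 with object monoid W, distinct letters e_n, and unitaries u_n ∈ 𝒦(∅, e_n). It is a word system with R_wf = f ⊗ 1_w and u_n^x = 1_x ⊗ u_n.

Every C\*-tensor category 𝒞 is equivalent to a tensor word system. By Mac Lane's coherence theorem we may assume that 𝒞 is strict. Choose objects (a_i)_{i∈I} that represent all isomorphism classes and include infinitely many copies of 1. For x = i₁⋯i_k put a_x = a_{i₁} ⊗ ⋯ ⊗ a_{i_k}, and set 𝒦(x,y) = 𝒞(a_x, a_y). If 𝒞 is separable we take I countable, and then 𝒯(𝒦) is separable.

**Proposition 4.** *A tensor word system 𝒦 has a realization on 𝒯(𝒦). It is given by x ↦ ρ_x and f ↦ T(f), where ρ_x(T(g)) = T(1_x ⊗ g).*

*Proof.* The map w ↦ xw is injective. So L_x(g) = 1_x ⊗ g defines a \*-homomorphism D → q_xDq_x, which is nondegenerate. It extends to a \*-homomorphism M(D) → q_xM(D)q_x that is strictly continuous on bounded sets. The extension sends T(g) to T(1_x ⊗ g). Thus ρ_x is well defined, ρ_x(1) = q_x, and ρ_xρ_y = ρ_{xy}.

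For f ∈ 𝒦(x,y) and any morphism g, formula (3) and the interchange law give
$$T(f)\rho_x(T(g))=T(f\otimes g)=\rho_y(T(g))T(f).\tag{5}$$
So T(f) ∈ (ρ_x, ρ_y), and we have an isometric strict tensor \*-functor.

It remains to prove fullness. The element S_n = T(u_n) is an isometry, and S_n^x = ρ_x(S_n). If t ∈ (ρ_x, ρ_y), then
$$(S_n^y)^*\,t\,S_n^x=\rho_y(S_n^*S_n)\,t=t.$$
By Lemma 2, t = T(t_{y,x}). ∎

Together with Proposition 3(1), this proves Theorem B(a).

Now let 𝒦 be rigid, and identify Z = 𝒦(∅,∅) with the centre of 𝒯. For each word x there are a word x̄ and morphisms r: ∅ → xx̄ and r̄: ∅ → x̄x with (1_x ⊗ r̄\*)(r ⊗ 1_x) = 1_x. For g ∈ 𝒦(vx, y) it follows that
$$g=(1_y\otimes\bar r^*)(g^\flat\otimes1_x),\qquad\text{where } g^\flat=(g\otimes1_{\bar x})(1_v\otimes r).\tag{6}$$
Define φ: 𝒦(x,x) → Z by φ(f) = r\*(f ⊗ 1_x̄)r. Taking v = ∅ in (6) gives the Longo–Roberts inequality [LR]:
$$g^*g\le\|\bar r\|^2\,\varphi(g^*g)\otimes1_x\qquad(g\in\mathcal K(x,y)).\tag{7}$$

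**Proposition 5.** *Let 𝒦 be a rigid tensor word system.*

1. *𝒯 is nuclear.*
2. *J ↦ J ∩ Z is an isomorphism from the ideal lattice of 𝒯 onto that of Z.*
3. *If 𝒯 is separable, then 𝒯 ⊗ O₂ ≅ Z ⊗ O₂.*
4. *If r\*r is invertible, then q_x ⊗ 1 is the range of an isometry in 𝒯 ⊗ O₂. This holds whenever z ↦ z ⊗ 1_x is injective on Z.*

*Proof.* (1) Let σ be an irreducible representation of 𝒦(x,x). The elements z ⊗ 1_x are central, so σ(z ⊗ 1_x) = χ(z)1 for a character χ of Z. By (7), ‖σ(f)‖ ≤ ‖r̄‖²χ(φ(f)) for all f ≥ 0.

Suppose dim σ ≥ m. Kadison transitivity and functional calculus give pairwise orthogonal positive contractions f₁, …, f_m with ‖σ(f_k)‖ = 1. Summing the inequality over k gives m ≤ ‖r̄‖²‖r‖². So 𝒦(x,x) is subhomogeneous, hence nuclear. Apply Proposition 3(1).

(2) Suppose T(g) ∈ J, where g ∈ 𝒦(x,y). Then z = φ(g\*g) equals T(r)\*T(g\*g)T(r), so z ∈ J ∩ Z. By (7), T(g)\*T(g) ≤ ‖r̄‖² zq_x. Hence T(g) lies in the ideal generated by J ∩ Z. By Proposition 3(2), J is generated by J ∩ Z.

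Conversely, let N be a closed ideal of Z. For z ∈ N and t ∈ 𝒯 we have (zt)_{∅,∅} = zt_{∅,∅} ∈ N. So the ideal generated by N meets Z exactly in N.

(3) Tensoring with the simple nuclear algebra O₂ does not change the ideal lattice. Apply parts 1 and 2, and (F2).

(4) The element T(r)(r\*r)^{−1/2} is an isometry whose range lies under q_x. Apply Lemma 1(2). For the last assertion, (7) with g = 1_x gives 1_x ≤ ‖r̄‖² r\*r ⊗ 1_x. Injectivity then gives r\*r ≥ ‖r̄‖^{−2}. ∎

*Proof of Theorem B(b).* Consider the endomorphisms ρ_x ⊗ id of 𝒯 ⊗ O₂ ≅ Z ⊗ O₂. An intertwiner between two of them commutes with 1 ⊗ O₂. By Lemma 1(1) it lies in (ρ_x, ρ_y) ⊗ 1. So these endomorphisms also give a realization.

When Proposition 5(4) supplies an isometry v with range q_x ⊗ 1, replace ρ_x ⊗ id by the unitarily isomorphic unital endomorphism v\*(ρ_x ⊗ id)(·)v. Transport the tensor structure along these isomorphisms. ∎

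## 4. Proof of Theorem A and its corollary

### Necessity

Let ψ^U and ψ^V be multiplets of support 1. The products ψ_k^Uψ_l^V form a (U ⊗ V)-multiplet of support 1, and 1 is a multiplet for the trivial representation. This gives (Y1). Applying δ to ψ_k\*bψ_l gives (Y2).

If X is invariant, then ψ^V X(ψ^U)\* is a fixed point, so it commutes with every b ∈ B. Since bψ^V = ψ^Vπ_V(b) and (ψ^U)\*b = π_U(b)(ψ^U)\*, this gives (Y3).

### Sufficiency

**Step 1: the algebra.** Choose irreducible representations (U_i)_{i∈I} that represent every class and include copies U_{e₁}, U_{e₂}, … of the trivial representation. If C(G) is separable, take I countable. For a word x, let U_x be the corresponding tensor product, acting on H_x, and write π_x = π_{U_x}. Define
$$\mathcal K(x,y)=B(H_x,H_y)\otimes B,\qquad R_w=\mathrm{id}\otimes\pi_w.$$
By (Y1) this is a word system, where u_n^x is the identification H_x = H_x ⊗ ℂ. Its linking algebra is D = K(ℱ) ⊗ B, where ℱ = ⊕_w H_w.

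Put F₀ = 𝒯(𝒦), and identify B with T(𝒦(∅,∅)). For an orthonormal basis (ε_k) of H_x = B(ℂ, H_x), put ψ_k^x = T(ε_k ⊗ 1). By (3), these are isometries with orthogonal ranges summing to q_x, and
$$T(X)=\sum_{k,l}\psi_k^yX_{kl}(\psi_l^x)^*,\qquad(\psi_k^x)^*\,b\,\psi_l^x=\pi_x(b)_{kl}.\tag{8}$$
Thus F₀ is the Toeplitz–Pimsner algebra of the correspondence ⊕_i H_i ⊗ B, with left action ⊕_i π_i, in its Fock representation.

**Step 2: the action.** Let 𝕌 = ⊕_w U_w. Define an injective \*-homomorphism
$$\tilde\delta:M(D)\to M(D\otimes C(G)),\qquad\tilde\delta(t)=\mathbb U_{13}\,(\mathrm{id}\otimes\delta)(t)\,\mathbb U_{13}^*.$$
On the corner 𝒦(x,y) it is the map δ_{x,y}(X) = (U_y)₁₃(id ⊗ δ)(X)(U_x)₁₃\*. Condition (Y2) for U_w gives
$$\delta_{xw,yw}\circ R_w=(R_w\otimes\mathrm{id})\circ\delta_{x,y}.$$
Summing over w yields
$$\tilde\delta(T(X))=(T\otimes\mathrm{id})\,\delta_{x,y}(X)\in F_0\otimes C(G).\tag{9}$$

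In particular δ̃ agrees with δ on B, and each ψ^x is a U_x-multiplet. The algebra F₀ is generated by these multiplets and the spectral subspaces of B. So δ̃ is coassociative and satisfies the density condition, and F₀ is a G-C\*-algebra.

**Step 3: the fixed points.** Let 𝒞(x,y) ⊂ 𝒦(x,y) be the space of invariant elements. By (9), the expectation (id ⊗ h)δ̃ maps T(𝒦(x,y)) onto T(𝒞(x,y)). So A₀ = F₀^G is the closed span of the spaces T(𝒞(x,y)).

The spaces 𝒞(x,y) form a C\*-category. It is stable under R_w and under X ↦ 1_{H_w} ⊗ X. Let X ∈ 𝒞(x,y) and Y ∈ 𝒞(v,w). Applying (Y3) to Y and to each entry of X gives
$$R_w(X)\,(1_{H_x}\otimes Y)=(1_{H_y}\otimes Y)\,R_v(X).$$
This is the interchange law, so 𝒞 is a tensor word system, with 𝒞(∅,∅) = B^G.

It is rigid, because it contains the solutions of the conjugate equations from Rep G. For these solutions r\*r is a positive scalar. The linking algebra of 𝒞 is a nondegenerate subalgebra of D, so A₀ = 𝒯(𝒞).

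**Step 4: the relative commutant.** For b ∈ B and X ∈ 𝒞(x,y), formula (3) and (Y3) give
$$b\,T(X)=T(\pi_y(b)X)=T(X\pi_x(b))=T(X)\,b.$$
So B ⊂ A₀′ ∩ F₀. Conversely, any t ∈ A₀′ ∩ F₀ commutes with the isometries S_n^∅ ∈ A₀. By Lemma 2, t = T(t_{∅,∅}) ∈ B.

**Step 5: support one.** Put F = F₀ ⊗ O₂, with G acting on the first factor. Then F^G = A₀ ⊗ O₂. By Step 4 and Lemma 1(1), (F^G)′ ∩ F = B ⊗ 1.

By Proposition 5(4), there are isometries v_i ∈ F^G with v_iv_i\* = q_i. Then v_i\*ψ^i is a U_i-multiplet of support 1, so F is a Hilbert C\*-system. Since v_i commutes with B,
$$(v_i^*\psi^i_k)^*\,b\,(v_i^*\psi^i_l)=(\psi^i_k)^*\,b\,q_i\,\psi^i_l=\pi_i(b)_{kl}.$$
So the family (1) agrees with π on the U_i. Both families satisfy (Y3), so they agree on all representations.

**Step 6: the additional properties.** Property (a) is Proposition 3(1) applied to 𝒦. Property (c) is Proposition 5(3) applied to 𝒞.

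For (b) it suffices to treat F₀. Let J be a closed ideal of F₀. By (8), T(X) ∈ J if and only if all X_{kl} lie in J ∩ B. So J is generated by J ∩ B, by Proposition 3(2). The ideal J ∩ B is π-invariant, again by (8).

Conversely, let N be a π-invariant closed ideal of B. The elements t with t_{y,x} ∈ B(H_x, H_y) ⊗ N for all x, y form a closed ideal of F₀. It meets B exactly in N. ∎

### Proof of the corollary

Let G act trivially on B = Z. Let E_ξ^U be the isotypic projections of U, and put
$$\pi_U(z)=\sum_\xi E_\xi^U\otimes\alpha_\xi^{-1}(z).$$
The chain relations give (Y1). Condition (Y2) holds because the E_ξ^U are intertwiners. The invariant elements are Hom_G(U,V) ⊗ Z, so (Y3) holds because Z is commutative.

In the system given by Theorem A, the relative commutant Z lies in F^G. It is therefore the centre of F^G. For a multiplet ψ of class ξ and support 1, formula (1) says that ψ_k z = α_ξ(z)ψ_k. So the induced chain action is α.

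Nuclearity and the identification of F^G follow from (a) and (c). Under the last hypothesis F is simple by (b), so F ≅ O₂ by (F2). ∎

## 5. Proof of Theorem C

As in Section 3, replace the given rigid W\*-tensor category by a tensor word system 𝒦. Any family of objects in a W\*-category has a linking von Neumann algebra, consisting of all bounded matrices of morphisms [GLR]. Let 𝒟 be the one for the family W.

The sums T(f) converge strongly in 𝒟. Left tensoring by c, applied entrywise, defines a normal endomorphism L_c of 𝒟 with L_c(1) = q_c. Here and below, boundedness is checked on finite corners and normality is checked entrywise.

**Step 1: one extension for each letter.** For i ∈ I, let 𝒩_i be the linking von Neumann algebra of the family (xi^k), indexed by (x,k) ∈ W × {0,1,2,…}. Embed 𝒟 unitally in 𝒩_i by placing d_{y,x} ⊗ 1_{i^k} in position ((y,k),(x,k)).

The matrix with identity entries in positions ((x,k+1),(xi,k)), for k ≥ 0, is a partial isometry. It shows that
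$$p_{xi}\precsim p_x\quad\text{in }\mathcal N_i.\tag{10}$$

For k ≥ 1, choose a conjugate w_k of i^k. Choose r_k: ∅ → i^k w_k belonging to a solution of the conjugate equations, rescaled so that ‖r_k‖ ≤ 2^{−k}. Put w₀ = ∅ and r₀ = (1 − Σ_{k≥1} r_k\*r_k)^{1/2}. This element is invertible, so it also belongs to a solution. Define Φ_i: 𝒩_i → 𝒟 by
$$\Phi_i(m)_{y,x}=\sum_{k\ge0}(1_y\otimes r_k)^*\,\big(m_{(y,k),(x,k)}\otimes1_{w_k}\big)\,(1_x\otimes r_k).$$
This is a norm-convergent sum of normal completely positive maps. It fixes 𝒟 because Σ r_k\*r_k = 1. So it is a normal conditional expectation.

It is also faithful. If g is the entry of m in position ((y,l),(x,k)), then, with the notation of (6) for r_k,
$$(g^\flat)^*g^\flat\le\Phi_i(m^*m)_{x,x}.$$
So Φ_i(m\*m) = 0 forces g = 0 by (6).

Extend L_c to 𝒩_i by placing 1_c ⊗ m_{(y,l),(x,k)} in position ((cy,l),(cx,k)). Then Φ_iL_c = L_cΦ_i and L_cL_{c′} = L_{cc′}. The interchange law, applied entrywise, gives
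$$T(f)L_x(m)=L_y(m)T(f)\qquad(f\in\mathcal K(x,y)).\tag{11}$$

**Step 2: the free product.** Take a further countably infinite set of indices n, disjoint from I. For each of them put 𝒩_n = 𝒟 ⊗ ℂ². Let Φ_n average the two coordinates, let L_c act as L_c ⊗ id, and put v_n = 1 ⊗ (1,−1). The identities at the end of Step 1 hold for these algebras too.

Let (𝒩, Φ) be the free product over 𝒟 of all the 𝒩_i and 𝒩_n, as in (F4). Let 𝒩⁰ be the \*-algebra they generate. It is spanned by 𝒟 and the reduced words.

We claim that L_c extends to a normal endomorphism of 𝒩. The maps L_c on the factors agree on 𝒟. So they define a unital \*-homomorphism L from the algebraic amalgamated free product into q_c𝒩q_c. It sends reduced words to reduced words, so ΦL = L_cΦ. Applying this to m\*m and using faithfulness of Φ shows that L descends to 𝒩⁰.

Let Q be the σ-weak closure of L(𝒩⁰), and let ω be a normal state on 𝒟. Take the GNS representation of Q for ωΦ and compose it with L. The result is unitarily equivalent to the restriction to 𝒩⁰ of the normal GNS representation of 𝒩 for ωL_cΦ. As ω varies, the direct sum of these representations of Q is faithful and normal. Hence L extends normally, which proves the claim.

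By normality, L_cL_{c′} = L_{cc′} and (11) hold on all of 𝒩. As in (5), the assignments x ↦ L_x and f ↦ T(f) define an isometric strict tensor \*-functor 𝒦 → End(𝒩).

**Step 3: an element commuting with every v_n lies in 𝒟.** First we show that Φ(v_nmv_n) = Φ(m) for all m ∈ 𝒩. This is clear for m ∈ 𝒩_n. Since ker Φ_n = 𝒟v_n, any other reduced word has the form v_n^ε m′v_n^{ε′}. Here ε, ε′ ∈ {0,1}, and m′ is a reduced word that neither begins nor ends with index n. Its conjugate by v_n is again reduced, so both sides vanish. Normality gives the identity in general.

Now let t commute with every v_n, and let m be a reduced word. For the infinitely many indices n not occurring in m, put m_n = v_nmv_n. Then
$$\Phi(m_n^*m_{n'})=\delta_{nn'}\,\Phi(m^*m),\qquad\Phi(m_n^*t)=\Phi(m^*t).$$
Bessel's inequality for the forms ωΦ(a\*b), with ω a normal state, gives Φ(m\*t) = 0. Thus Φ(m\*(t − Φ(t))) = 0 for all m ∈ 𝒩⁰, and by normality for all m ∈ 𝒩. By faithfulness, t = Φ(t) ∈ 𝒟.

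**Step 4: fullness.** Let t ∈ (L_x, L_y). Since L_x(v_n) = q_xv_n = v_nq_x, the element t commutes with every v_n. So t ∈ 𝒟 by Step 3.

Put t′ = t − T(t_{y,x}) ∈ (L_x, L_y). Since L_x(p_∅) = p_x, we have t′p_x = p_yt′p_x = 0. Therefore
$$t'L_x(m\,p_\emptyset\,m')=L_y(m)\,t'p_x\,L_x(m')=0\qquad(m,m'\in\mathcal N).$$
By (10) and induction, every p_w is subequivalent to p_∅. So p_∅ has central support 1 in 𝒩. By normality, t′ = t′L_x(1) = 0. This proves the first assertion of Theorem C.

**Step 5: bicategories.** We may assume that the bicategory is strict. Let 𝒥 be its set of objects. Regard each 1-morphism as a 𝒥 × 𝒥 matrix with that single entry. Adjoin the zero matrix and the diagonal matrix of identity 1-morphisms.

Take bounded families of 2-morphisms between corresponding entries as morphisms. Take matrix multiplication as tensor product; no direct sums occur in it. The result is a C\*-tensor category whose unit has endomorphism algebra ∏_j End(1_j). It is rigid, or W\*, if the bicategory is.

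Realize this category on an algebra M, using Steps 1–4 or Theorem B(a). The coordinate projections become central projections z_j ∈ M. For a 1-morphism a: j → k we have ρ_a(z_j) = ρ_a(1) ≤ z_k. So ρ_a is a homomorphism z_jM → z_kM, with unchanged intertwiner spaces. Also ρ_{1_j} is unitarily isomorphic to the identity of z_jM.

Finally, apply the standard passage from homomorphisms to bimodules. It sends ρ to ρ(1)M in the C\*-case and to ρ(1)L²(M) in the W\*-case, with left action through ρ. It is fully faithful and takes composition to the relative tensor product. It preserves solutions of the conjugate equations, so in the rigid case the bimodules are dualizable. ∎

## 6. Proof of Theorem D

Put A = 𝒪^G. For a multi-index μ, write ψ_μ and γ_μ for the corresponding products. Recall that Γ is abelian. Also, all constituents of a tensor product of irreducible representations have the same class in Γ, namely the product of the classes of the factors.

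**The centre of ℜ commutes with A.** Let E be the average over G. Then A is the closed span of the elements bE(ψ_μψ_ν\*) with b ∈ ℜ.

The element E(ψ_μψ_ν\*) is a linear combination of elements ψ_{μ′}ψ_{ν′}\* with γ_{μ′} = γ_μ and γ_{ν′} = γ_ν. It is an intertwiner between representations whose constituents have classes γ_ν and γ_μ respectively. So it vanishes unless γ_μ = γ_ν, and in that case it commutes with ℜ. This proves the claim.

**The case d ≥ 2.** Let s₁, …, s_d generate O_d. Let τ be the state with τ(s_μs_ν\*) = δ_{μν}d^{−|μ|}. For σ ∈ S_n put θ_σ = Σ_{|μ|=n} s_{σμ}s_μ\*. We first check that the commutant of all the θ_σ in O_d is ℂ (compare [DR]).

This commutant is self-adjoint and gauge-invariant. So it suffices to consider an element t in it of degree k ≥ 0.

- Suppose k = 0, so that t ∈ M_d^{⊗∞}. Approximate t in the first n tensor factors, and conjugate by the permutation exchanging these with the next n factors. This fixes t and moves the approximant into the commutant of the first n factors. Letting n → ∞ shows that t is central in M_d^{⊗∞}, hence scalar.
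- Suppose k > 0. By the first case, t\*t and tt\* are scalars, so both equal ‖t‖². But τ(t\*t) = d^kτ(tt\*), so t = 0.

Now let λ_γ be the canonical unitaries of ℜ ⋊_α Γ. Define
$$j:\mathcal O\to(\mathfrak R\rtimes_\alpha\Gamma)\otimes O_d,\qquad j(b)=b\otimes1,\quad j(\psi_k)=\lambda_{\gamma_k}\otimes s_k.$$
This map respects the relations, is injective on ℜ, and is gauge-equivariant. So it is injective by the gauge-invariant uniqueness theorem. Evaluating on the elements bψ_μψ_ν\* shows that (id ⊗ τ)j(𝒪) ⊂ ℜ.

The unitaries Σ_μ ψ_{σμ}ψ_μ\* lie in A. Since Γ is abelian, j sends them to 1 ⊗ θ_σ. Let t ∈ A′ ∩ 𝒪. Then every slice (ω ⊗ id)j(t) is scalar, so
$$j(t)=(\mathrm{id}\otimes\tau)(j(t))\otimes1\in\mathfrak R\otimes1.$$
Thus t ∈ ℜ. It commutes with ℜ ⊂ A, so it lies in the centre of ℜ.

**The case d = 1 and ℜ = C(Ω).** Here 𝒪 = C(Ω) ⋊ ℤ, and V is a character.

If V has finite order n, then α_{γ₁}^n = id. So the action is not topologically free, and ψ₁^n is a central element of 𝒪 outside ℜ. Both conditions fail.

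If V has infinite order, then V(G) is the whole circle and A = C(Ω). An element commutes with C(Ω) exactly when, for each n, its n-th Fourier coefficient vanishes off the fixed-point set of the n-th power of the homeomorphism. Hence A′ ∩ 𝒪 = C(Ω) exactly when these sets have empty interior for all n ≠ 0. That is topological freeness. ∎
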